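# Smooth estimates for pluriclosed flow without the generalized metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local higher-order estimates of Jordan and Streets for pluriclosed flow. It uses two Bochner inequalities, textbook linear theory and one rescaling. It needs no evolution equation for the generalized metric, no Calabi-type computation and no Harnack inequality. It also shows that the local estimates for the metric require no bound on the torsion potential.

## 1. Introduction

A Hermitian metric $g$ with fundamental form $\omega$ is *pluriclosed* if $\partial\bar\partial\omega=0$. Pluriclosed flow [ST10, ST13] is the equation $\partial_t\omega=-\rho_B^{1,1}$ for such metrics, where $\rho_B$ is the Bismut–Ricci form.

Jordan and Streets [JS] couple the flow to a *torsion potential*. This is a $(2,0)$-form $\beta$ with $\bar\partial\beta=\partial\omega$, evolving by $\partial_t\beta=-\rho_B^{2,0}$. The pair $(g,\beta)$ defines the *generalized metric*
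$$
G=\begin{pmatrix} g_{i\bar j}+\beta_{ip}\bar\beta_{\bar j\bar q}g^{\bar qp}&\beta_{ip}g^{\bar lp}\\ \bar\beta_{\bar j\bar p}g^{\bar pk}&g^{\bar lk}\end{pmatrix}
$$
on $T^{1,0}\oplus\Lambda^{1,0}$. Fix a background generalized metric $\tilde G$, built from $(\tilde g,\tilde\beta)$. Let $\Upsilon=\nabla^G-\nabla^{\tilde G}$ be the difference of the Chern connections, and put
$$
f_k=\sum_{j=0}^k|\nabla^j\Upsilon|^{2/(1+j)}.
$$

**Theorem A.** *Let $(\omega,\beta)$ solve pluriclosed flow on $M^{2n}\times[0,\tau)$. Choose $\rho\in(0,1]$ so that the $\tilde g$-ball $B_\rho(p)$ is relatively compact; if $\tilde g$ is complete, $\rho=1$ will do. Suppose that $0<R<\rho$ and that $\Lambda^{-1}\tilde G\le G\le\Lambda\tilde G$ on $B_R(p)\times[0,\tau)$. Then for all $k\ge0$ and $0<t<\tau$,*
$$
\sup_{B_{R/2}(p)\times\{t\}}f_k\le K\Big(\frac1t+\frac1{R^2}\Big),\qquad K=K(k,\Lambda,\tilde G).
$$

Since $R<1$, this contains the main theorem of [JS], which assumes $\tau\le1$ and has $R^{-4}$ in place of $R^{-2}$. Section 5 specifies how $K$ depends on the background. As in [JS], collapsed backgrounds are allowed.

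We deduce Theorem A from a statement about $g$ alone. Write $P_r=\{|z|\le r\}\times[-r^2,0]\subset\mathbb C^n\times\mathbb R$, and let $D$ denote Euclidean spatial derivatives.

**Theorem B.** *If $g$ is a smooth pluriclosed flow on $P_r$ with $\Lambda^{-1}I\le g\le\Lambda I$, then*
$$
|D^mg|(0,0)\le C(n,m,\Lambda)\,r^{-m}\qquad(m\ge1).
$$

### Previous results

Streets [S16, Theorem 1.7] first proved such estimates on compact manifolds, assuming bounds on both the metric and the torsion potential. He showed that $G$ is a matrix subsolution of determinant one, and then adapted the Evans–Krylov argument, which rests on the Krylov–Safonov weak Harnack inequality.

The simplest previous proof I know is that of [JS]; see also [GS, §9.6]. It has five stages:

1. Compute the Chern curvature of $G$.
2. Show that $G$ evolves by a Hermitian–Yang–Mills type flow.
3. Compute the evolution of $|\Upsilon|^2$, following Calabi and Yau.
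4. Localize this with cutoff functions to bound $f_0$.
5. Bound the remaining $f_k$ by rescaling.

The papers [GJS, GGS] recast and extend this approach using Courant and string algebroids, and the recent work [S26] relies on the same regularity theory. Gallo and Vezzoni [GV] prove a Calabi estimate for general Hermitian flows, but they assume that the torsion is bounded.

### What is new

We keep only the rescaling. Stages 1–4 are replaced by a direct proof that the rescaled limit is constant. The only tensor computations are the two short ones in Lemmas 1 and 2, and $G$ appears only when Theorem B is translated into Theorem A. One cost is that our constants come from compactness even for $k=0$, whereas in [JS] this happens only for $k\ge1$.

Theorem B also appears to be new, since it assumes nothing about a torsion potential. On a compact manifold the potential can be bounded using the initial data [S16, Theorem 1.8]. Theorem B is local and uses no initial data.

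Several ingredients are borrowed, and we prove all of them.

- The two Bochner inequalities are due to Streets; see [S16] and [S26, §2.2].
- Lemma 4 is a parabolic version of a theorem of Li, Li and Zhang [LLZ, Theorem 1.4], which builds on Peter Li's mean value theorem. They used it to prove a Liouville theorem for the complex Monge–Ampère equation without Calabi's estimate.
- The rescaling argument is standard, and versions of it occur in [S16, JS].

### Standard facts used

Let
$$
\Box=\partial_t-g^{\bar lk}\partial_k\partial_{\bar l}.
$$
This is a real scalar operator, and we apply it to matrices and tensors entry by entry. Call a smooth function *tame* if it and each of its derivatives are bounded. Assume $\Lambda^{-1}I\le g\le\Lambda I$. We use the following facts about linear scalar equations [K, Chapters 8–9; LSU, Chapter IV].

- **Interior Schauder estimates.** If $\Box u=f$ on $P_1$, the parabolic $C^{m+2,\alpha}(P_{1/2})$ norm of $u$ is bounded in terms of $n,m,\alpha,\Lambda$, $\sup|u|$ and the $C^{m,\alpha}(P_1)$ norms of $g$ and $f$. The analogous estimate holds for the Euclidean Laplacian.
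- **Cauchy problem.** On $\mathbb C^n\times[s,0]$, if $g$, $f$ and $u_0$ are tame, then $\Box u=f$, $u(\cdot,s)=u_0$ has a unique tame solution.
- **Maximum principle.** A bounded smooth function with $\Box u\le0$ on $\mathbb C^n\times[s,0]$ satisfies $u\le\sup u(\cdot,s)$.

We also use Dolbeault's lemma: every smooth $\bar\partial$-closed $(0,1)$-form on $\mathbb C^n$ is $\bar\partial$ of a smooth function. No estimate for that function is needed.

## 2. Two Bochner inequalities

We work in $\mathbb C^n$. Commas denote partial derivatives, and repeated indices are summed. The Chern connection, its torsion and the trace of the torsion are
$$
\Gamma_{ij}^p=g^{\bar qp}g_{j\bar q,i},\qquad T_{ij\bar k}=g_{j\bar k,i}-g_{i\bar k,j},\qquad \theta_i=g^{\bar lk}T_{ki\bar l}.
$$
The pluriclosed condition reads $T_{ij\bar k,\bar l}=T_{ij\bar l,\bar k}$. For pointwise computations we make a constant linear change of coordinates so that $g=I$ at the point.

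The flow has two standard forms ([ST10]; see also [S16, §2.1]). The Hodge form is
$$
\partial_tg_{i\bar j}=\partial_{\bar j}\theta_i+\partial_i\overline{\theta_j}+\partial_i\partial_{\bar j}\log\det g. \tag{1}
$$
The Chern form is $\partial_tg=-S+Q$, where
$$
S_{i\bar j}=-g^{\bar lk}g_{p\bar j}\,\partial_{\bar l}\Gamma_{ki}^p,\qquad Q_{i\bar j}=g^{\bar lk}g^{\bar qp}T_{ik\bar q}\overline{T_{jl\bar p}}.
$$
Written out, this is
$$
\Box g_{i\bar j}=-g^{\bar lk}g^{\bar qp}g_{i\bar q,k}\overline{g_{j\bar p,l}}+Q_{i\bar j}. \tag{2}
$$

Let $\phi$ be a tensor with only lower unbarred indices. Write $\nabla$ and $\bar\nabla$ for the $(1,0)$ and $(0,1)$ parts of the Chern connection, and set $\Delta=g^{\bar lk}\nabla_k\nabla_{\bar l}$. At a point where $g=I$,
$$
(\partial_t-\Delta)\phi_i=\Box\phi_i+g_{i\bar k,l}\,\phi_{k,\bar l}, \tag{3}
$$
with one correction term for each index of $\phi$. For a Hermitian tensor $A$, put $A(\phi)=A_{i\bar j}\overline{\phi_i}\phi_j$ at such a point, again with one term for each index.

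The product rule and one commutation of $\nabla$ with $\bar\nabla$ give
$$
\begin{aligned}
\Delta|\phi|_g^2&=2\operatorname{Re}\langle\Delta\phi,\phi\rangle+|\nabla\phi|_g^2+|\bar\nabla\phi|_g^2+S(\phi),\\
\partial_t|\phi|_g^2&=2\operatorname{Re}\langle\partial_t\phi,\phi\rangle+S(\phi)-Q(\phi).
\end{aligned}
$$
Subtracting,
$$
\Box|\phi|_g^2=2\operatorname{Re}\langle(\partial_t-\Delta)\phi,\phi\rangle-|\nabla\phi|_g^2-|\bar\nabla\phi|_g^2-Q(\phi). \tag{4}
$$
Note that $Q(\phi)\ge0$.

**Lemma 1.** *If a complex function $w$ satisfies $\Box w=0$, then $\Box|\partial w|_g^2\le-|\nabla\partial w|_g^2$.*

*Proof.* At a point where $g=I$, differentiating the equation gives $\Box w_{,i}=-g_{l\bar k,i}w_{,k\bar l}$. By (3),
$$
(\partial_t-\Delta)w_{,i}=-T_{il\bar k}w_{,k\bar l}.
$$
Since $Q(\partial w)=\sum_{k,l}|T_{il\bar k}\overline{w_{,i}}|^2$, formula (4) becomes
$$
\Box|\partial w|_g^2=-|\nabla\partial w|_g^2-\sum_{k,l}\big|\overline{w_{,k\bar l}}+T_{il\bar k}\overline{w_{,i}}\big|^2.\qquad\blacksquare
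$$

Apply Lemma 1 to complex linear functions $w$, noting that $\nabla dz^p=-\Gamma^p$. When $\Lambda^{-1}I\le g\le\Lambda I$, we obtain
$$
\Box g^{-1}\le0,\qquad \Box\operatorname{tr}g^{-1}\le-c\,|Dg|^2, \tag{5}
$$
with $c=c(n,\Lambda)>0$. The first inequality is one of Hermitian matrices.

Call a smooth skew tensor $b=(b_{ij})$ a *potential* if
$$
b_{ij,\bar k}=T_{ij\bar k},\qquad \Box b_{ij}=F_{ij}:=(g^{\bar lk})_{,i}T_{kj\bar l}-(g^{\bar lk})_{,j}T_{ki\bar l}. \tag{6}
$$
Subtracting a constant skew tensor from a potential gives another potential.

**Lemma 2.** *Every pluriclosed flow on $\mathbb C^n\times(-\infty,0]$ has a potential, and every potential satisfies $\Box|b|_g^2\le0$.*

*Proof.* Each form $T_{ij\bar k}d\bar z^k$ is $\bar\partial$-closed, so Dolbeault's lemma solves the first equation of (6) at $t=0$. Extend the solution in time by
$$
\partial_tb_{ij}=\theta_{j,i}-\theta_{i,j}.
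$$
By (1), $\partial_tT_{ij\bar k}=\partial_{\bar k}(\theta_{j,i}-\theta_{i,j})$, so the first equation holds at all times. The second follows by expanding $\theta_{j,i}-\theta_{i,j}$ and using
$$
T_{kj\bar l,i}-T_{ki\bar l,j}=T_{ij\bar l,k}=b_{ij,k\bar l}.
$$

Now let $b$ be any potential. At a point where $g=I$, (3) and (6) give
$$
\begin{aligned}
(\partial_t-\Delta)b_{ij}
&=(g_{i\bar k,l}-g_{l\bar k,i})T_{kj\bar l}-(g_{j\bar k,l}-g_{l\bar k,j})T_{ki\bar l}\\
&=T_{li\bar k}T_{kj\bar l}-T_{lj\bar k}T_{ki\bar l}.
\end{aligned}
$$
This vanishes, as one sees by exchanging $k$ and $l$ in the last term. Now apply (4). $\blacksquare$

## 3. A Liouville theorem

In this section $g$ is a tame pluriclosed flow on $X=\mathbb C^n\times(-\infty,0]$ with $\Lambda^{-1}I\le g\le\Lambda I$. We show that $g$ is constant. Constants $C$ never depend on the starting time $s<0$.

**Lemma 3.** *On $\mathbb C^n\times[s,0]$, suppose that $\Box w=0$ and that $\partial w$ is bounded. If some function $u$ satisfies $0\le u\le A$ and $\Box u\le-|\partial w|_g^2$, then*
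$$
|\partial w|_g^2\le \frac{A}{t-s}.
$$

*Proof.* By Lemma 1, $(t-s)|\partial w|_g^2+u$ is a bounded subsolution. It is at most $A$ at time $s$. $\blacksquare$

**Lemma 4.** *Let $H$ be a tame Hermitian matrix function on $X$ with $\Box H\le0$. Then there are points $p_\nu\in X$ such that $H(p_\nu)$ converges and*
$$
H\le\lim_{\nu\to\infty}H(p_\nu)\quad\text{everywhere on }X.
$$

*Proof.* Let $W^s$ be the tame solution of $\Box W^s=0$ on $\mathbb C^n\times[s,0]$ with $W^s=H$ at time $s$. It is Hermitian, and the maximum principle gives
$$
|W^s|\le C,\qquad H\le W^s,\qquad \operatorname{tr}W^s\le\sup_X\operatorname{tr}H.
$$
Each entry $w$ of $W^s$ satisfies $\Box|w|^2\le-|\partial w|_g^2$. Lemma 3 therefore gives $|\partial W^s|^2\le C/(t-s)$.

By the Schauder estimates, $W^s$ converges locally smoothly along some sequence $s\to-\infty$. The limit $W$ is Hermitian and satisfies $\partial W=0$ and $\Box W=0$, so it is constant. Moreover $H\le W$ and $\operatorname{tr}W\le\sup_X\operatorname{tr}H$.

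Choose $p_\nu$ with $\operatorname{tr}H(p_\nu)\to\sup_X\operatorname{tr}H$. The nonnegative matrices $W-H(p_\nu)$ have trace tending to zero, so $H(p_\nu)\to W$. $\blacksquare$

**Proposition 5.** *The matrix $g$ is constant on $X$.*

*Proof.* **Step 1: there is a tame potential.** This step is the reason Theorem B needs no hypothesis on $\beta$.

Let $\hat b$ be the potential from Lemma 2, which may be unbounded. Let $b^s$ be the tame solution of
$$
\Box b^s=F\ \text{ on }\mathbb C^n\times[s,0],\qquad b^s(\cdot,s)=0.
$$
It is skew by uniqueness. Fix $i,j$ and put $f=b^s_{ij}$.

We have $|F|\le C|Dg|^2$. By (5), adding a fixed large multiple of $\operatorname{tr}g^{-1}$ to $\pm\operatorname{Re}f$ or $\pm\operatorname{Im}f$ gives a subsolution. The maximum principle then yields $|f|\le C$.

The function $w=\overline{\hat b_{ij}-f}$ satisfies $\Box w=0$, and $w_{,k}=\overline{T_{ij\bar k}-f_{,\bar k}}$ is bounded. Furthermore,
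$$
|\partial w|_g^2\le2|\bar\partial f|_g^2+C|Dg|^2,\qquad \Box|f|^2\le C|Dg|^2-|\bar\partial f|_g^2.
$$
By (5), Lemma 3 applies with $u=2|f|^2+C'\operatorname{tr}g^{-1}$ for a fixed large $C'$. Hence
$$
|T_{ij\bar k}-b^s_{ij,\bar k}|^2\le \frac{C}{t-s}.
$$
By the Schauder estimates, $b^s$ converges locally smoothly along some sequence $s\to-\infty$ to a tame tensor $b$. This limit satisfies both equations of (6).

**Step 2: the torsion vanishes.** For $\lambda\in\mathbb C$ and a constant skew tensor $a$, set
$$
H(\lambda,a)=|\lambda b-a|_g^2.
$$
At each point of $X$ this is a Hermitian form in $(\lambda,a)$. If $\lambda\ne0$, then $b-a/\lambda$ is a potential, so $\Box H(\lambda,a)\le0$ by Lemma 2. By continuity the same holds for $\lambda=0$.

Take the points $p_\nu$ given by Lemma 4, and pass to a subsequence with $b(p_\nu)\to b_\infty$. Evaluating the conclusion of Lemma 4 on $(1,b_\infty)$ gives
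$$
|b-b_\infty|_g^2\le\lim_{\nu\to\infty}|b-b_\infty|_g^2(p_\nu)=0.
$$
So $b$ is constant, and $T=0$ by (6).

**Step 3: the metric is constant.** Now $Q=0$, so (2) gives $\Box g\le0$. Also $\Box g^{-1}\le0$ by (5). Apply Lemma 4 to the block diagonal matrix $\operatorname{diag}(g,g^{-1})$, and let $g_\infty=\lim g(p_\nu)$. Then $g\le g_\infty$ and $g^{-1}\le g_\infty^{-1}$, so $g=g_\infty$. $\blacksquare$

## 4. Proof of Theorem B

The hypotheses are preserved by translations and by the rescaling $g\mapsto g(rz,r^2t)$. So we may take $r=1$. It suffices to bound $N_g(0,0)$ for each $m\ge3$, where
$$
N_g=\sum_{j=1}^m|D^jg|^{1/j}.
$$
Suppose instead that there are solutions $g_\nu$ on $P_1$, with the same $\Lambda$, such that $N_{g_\nu}(0,0)\to\infty$.

Put $d(z,t)=1-\max(|z|,|t|^{1/2})$. Let $(z_\nu,t_\nu)$ maximize $d\,N_{g_\nu}$ on $P_1$, and let $d_\nu$ and $N_\nu$ be the values of the two factors there. Then $L_\nu:=d_\nu N_\nu/2\to\infty$. On the cylinder $(z_\nu,t_\nu)+P_{d_\nu/2}$ we have $d\ge d_\nu/2$, and hence $N_{g_\nu}\le2N_\nu$. The rescaled flows
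$$
h_\nu(z,t)=g_\nu\big(z_\nu+N_\nu^{-1}z,\ t_\nu+N_\nu^{-2}t\big)
$$
therefore satisfy
$$
N_{h_\nu}\le2\ \text{ on }P_{L_\nu},\qquad N_{h_\nu}(0,0)=1.
$$

Since $m\ge3$, equation (2) bounds $\partial_th_\nu$ and $\partial_tDh_\nu$. Thus the coefficients and the right side of (2) are uniformly Lipschitz in space and time. Repeated use of the Schauder estimates, entry by entry, bounds every derivative of $h_\nu$ on $P_{L_\nu-1}$, uniformly in $\nu$.

A subsequence converges locally smoothly to a tame pluriclosed flow $h$ on $\mathbb C^n\times(-\infty,0]$. It satisfies $\Lambda^{-1}I\le h\le\Lambda I$ and $N_h(0,0)=1$. This contradicts Proposition 5. $\blacksquare$

## 5. Proof of Theorem A

**Background charts.** For each $x\in B_\rho(p)$, choose a local biholomorphism $\psi_x$ from the unit ball of $\mathbb C^n$ into $M$ with $\psi_x(0)=x$. By relative compactness we can arrange that, in these charts,
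$$
A^{-2}I\le\tilde g\le A^2I,\qquad \|\tilde g\|_{C^{k+1}}+\|\tilde\beta\|_{C^{k+1}}\le A,
$$
with $A\ge1$ independent of $x$.

The constant $K$ will depend only on $n,k,\Lambda$ and $A$. In particular, it is independent of $p$ if $M$ is compact, or more generally if the background has bounded geometry in the sense that such charts exist uniformly. The charts need not be injective, so no injectivity radius enters.

**The metric.** Fix $x\in B_{R/2}(p)$ and $t\in(0,\tau)$, and put
$$
r=\min\Big(\frac{\sqrt t}{2},\frac{R}{4A}\Big).
$$
Then $\psi_x$ maps $\{|z|\le2r\}$ into $B_R(p)$. Pull everything back by $\psi_x$.

The lower right block of the inequality $\Lambda^{-1}\tilde G\le G\le\Lambda\tilde G$ gives $C^{-1}I\le g\le CI$. The upper left block then gives $|\beta|\le C$. By Theorem B,
$$
|D^mg|\le C_mr^{-m}\quad\text{on }\{|z|\le r\}\times\{t\},\ \text{ for all }m.
$$

**The torsion potential.** The relation $\bar\partial\beta=\partial\omega$ says that $\beta_{ij,\bar l}=\kappa T_{ij\bar l}$ for a fixed constant $\kappa$. This is the only equation for $\beta$ that we use, so its sign and normalization do not matter. At time $t$ it gives the Poisson equation
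$$
\sum_l\partial_l\partial_{\bar l}\beta_{ij}=\kappa\sum_lT_{ij\bar l,l}.
$$
On $\{|z|\le r\}$, the $m$-th derivatives of the right side are bounded by $C_mr^{-m-2}$. Since $|\beta|\le C$, the interior estimates for the Laplacian give $|D^m\beta|(0,t)\le C_mr^{-m}$.

**Conclusion.** The formula for $G$ now gives $|D^mG|(0,t)\le C_mr^{-m}$. In coordinates,
$$
\Upsilon=(\partial G)G^{-1}-(\partial\tilde G)\tilde G^{-1}.
$$
So $\nabla^j\Upsilon$ is a sum of products of the bounded matrices $g^{-1},G^{-1},\tilde G^{-1}$ with derivatives of $g,G,\tilde G$ of total order $j+1$. Since $r\le1$, we obtain $|\nabla^j\Upsilon|(x,t)\le Cr^{-j-1}$ for $j\le k$. Therefore
$$
f_k(x,t)\le Cr^{-2}\le K\Big(\frac1t+\frac1{R^2}\Big).\qquad\blacksquare
$$

**Remark.** The paper [JS] also mentions the twisted relation $\partial\omega=\tilde T+\bar\partial\beta$, with $\tilde T$ a fixed smooth form. This only adds a fixed smooth term to the Poisson equation. Theorem A therefore holds in that setting too, with $K$ also depending on $\tilde T$.

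## References

- **[GGS]** M. Garcia-Fernandez, R. Gonzalez Molina, J. Streets, *Pluriclosed flow and the Hull–Strominger system*, arXiv:2408.11674.
- **[GJS]** M. Garcia-Fernandez, J. Jordan, J. Streets, *Non-Kähler Calabi–Yau geometry and pluriclosed flow*, arXiv:2106.13716.
- **[GS]** M. Garcia-Fernandez, J. Streets, *Generalized Ricci Flow*, AMS University Lecture Series, 2021; arXiv:2008.07004.
- **[GV]** M. Gallo, L. Vezzoni, *On the Calabi estimate of geometric flows of Hermitian metrics*, arXiv:2604.18195.
- **[JS]** J. Jordan, J. Streets, *On a Calabi-type estimate for pluriclosed flow*, arXiv:1909.00808.
- **[K]** N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces*, AMS, 1996.
- **[LLZ]** C. Li, J. Li, X. Zhang, *A mean value formula and a Liouville theorem for the complex Monge–Ampère equation*, arXiv:1709.05754.
- **[LSU]** O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
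- **[S16]** J. Streets, *Pluriclosed flow, Born–Infeld geometry, and rigidity results for generalized Kähler manifolds*, Comm. Partial Differential Equations 41 (2016), 318–374; arXiv:1502.02584.
- **[S26]** J. Streets, *Pluriclosed flow on Kähler manifolds*, arXiv:2611.11614.
- **[ST10]** J. Streets, G. Tian, *A parabolic flow of pluriclosed metrics*, Int. Math. Res. Not. (2010), 3101–3133.
- **[ST13]** J. Streets, G. Tian, *Regularity results for pluriclosed flow*, Geom. Topol. 17 (2013), 2389–2429.
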